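\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\wgt}{\mathrm{wgt}}
\newcommand{\FSMap}{\mathsf{FSMap}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Ordinary vs fully simple duality: short proofs]
{Short proofs of the ordinary vs fully simple duality and of topological
recursion for fully simple maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

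\begin{abstract}
We give short proofs of two theorems of Bychkov, Dunin-Barkowski, Kazarian,
and Shadrin. The first, the generalised ordinary vs fully simple duality for
$n$-point functions, is read off from a single Cauchy determinant. The second,
the Borot--Garcia-Failde conjecture on topological recursion for fully simple
maps, is proved without the duality and without ordinary maps. Fully simple
maps are determined by one linear equation, and a product over the sheets of
the spectral curve shows that the recursion solves it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper grew out of the question of how much machinery is needed for the
two main results of Bychkov, Dunin-Barkowski, Kazarian, and
Shadrin~\cite{BDKS23}. The first is the \emph{generalised ordinary vs fully
simple duality}. It is a closed formula, a sum over graphs, that relates the
$n$-point functions of two partition functions differing by a content-product
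operator $\cD_\psi$. The second is the topological recursion for fully simple
maps, conjectured by Borot and Garcia-Failde~\cite{BG20}.

The proofs of the duality known to us~\cite{BDKS23,BCGLS21} conjugate the
bosonic modes by $\cD_\psi$, express the result through vertex operators using
the boson--fermion correspondence~\cite{BDKS22}, and normally order the
product. We use instead that the disconnected sum over graphs is linear in the
partition function, and that on a Schur function it is a coefficient of a
Cauchy determinant. The dependence on $\psi$ then amounts to multiplying all
monomials of this coefficient by the same content product. This reduces the
formula to the case $\psi=0$, where it is immediate.

For the conjecture we know of three routes. The proof in~\cite{BDKS23} combines
the relation to ordinary maps through monotone Hurwitz
numbers~\cite{BG20,BCDG19}, the duality, the topological recursion for ordinary
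maps, and a cancellation of poles based on~\cite{BDKS24}. The later theory of
the $x\leftrightarrow y$ swap and of symplectic
duality~\cite{ABDKS22,ABDKS23a,ABDKS24} replaces the last ingredient by a
general theorem and keeps the other three. The independent proof of Borot,
Charbonnier, and Garcia-Failde~\cite{BCG21} passes through multi-ciliated maps.
It rests on the topological recursion for ciliated maps~\cite{BCEG21}, which
requires an analytic study of the solutions of their Tutte equation.

We use none of these results. Fully simple maps satisfy a linear equation
$P(\cL)Z=wZ$, whose solution is unique, and we check that the output of the
recursion satisfies it too. In this direction the generating series of maps
never have to be continued to the spectral curve, and there are no poles to
cancel beyond what the loop equations give. Apart from the classical
determinants of Cauchy and Jacobi--Trudi, the paper quotes only the basic
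properties of topological recursion stated in Section~\ref{sec:TR}.

Several ideas come from earlier work. The equation $P(\cL)Z=wZ$ is a
combinatorial form of the Ward identity of the matrix model with an external
field~\cite[Section~2.4]{MMS96}. It is closely related to the Tutte equation
of~\cite{BCEG21}, and $\cL$ is a version of the Lax operator of~\cite{NS13}.
The product over the sheets goes back to Chekhov, Eynard, and
Orantin~\cite{CEO06}. Bouchard and Eynard~\cite{BE17} used it to derive
differential equations from the recursion, and~\cite{CDO24} relates the
corresponding $\mathcal W$-constraints to the Lax operator for weighted Hurwitz
numbers. The series $\Omega_n$ below are essentially the extended $n$-point
differentials of~\cite{ABDKS23b}. Lemma~\ref{lem:key} is an elementary
counterpart of the fact that $\cD_\psi$ rescales the fermionic modes, and the
determinant in its proof is of the type studied in~\cite{MV03}. The Lagrange
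inversion at the end of Section~\ref{sec:dualproof} is the principal identity
of~\cite{BDKS22}, whose proof we include.

\subsection{Organisation of the paper}
Section~\ref{sec:graphs} introduces the sums over graphs and relates them to
the Cauchy determinant. In Section~\ref{sec:maps} we derive the equation for
fully simple maps and state the topological recursion for them
(Theorem~\ref{th:TR}). Section~\ref{sec:dual} contains the statement and the
proof of the duality (Theorem~\ref{th:dual}). Theorem~\ref{th:TR} is proved in
Section~\ref{sec:proof}.

\begin{remark}
Sections~\ref{sec:graphs} and~\ref{sec:dual} are logically independent of
Sections~\ref{sec:maps} and~\ref{sec:proof}. In the former pair $Z^\vee$ is an
arbitrary partition function with a genus expansion. In the latter pair it is
the one of fully simple maps.
\end{remark}

\section{Partition functions and sums over graphs}\label{sec:graphs}

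Let $R$ be a commutative $\mathbb Q$-algebra, which contains all parameters. A
\emph{partition function} is a series $Z=e^F\in R((\hbar))[[p_1,p_2,\dots]]$
with $F|_{p=0}=0$. Its \emph{$n$-point functions} are
\begin{equation}\label{eq:Wn}
W_n\coloneqq\prod_{i=1}^n\Big(\sum_{k\ge1}k\,w_i^k\,\partial_{p_k}\Big)F\Big|_{p=0},
\qquad
\widehat W_n\coloneqq W_n+\delta_{n,2}\frac{w_1w_2}{(w_1-w_2)^2}.
\end{equation}
We say that $Z$ has a \emph{genus expansion} if
$W_n=\sum_{g\ge0}\hbar^{2g-2+n}W_{g,n}$ for all $n$. We write $[x^k]$ for the
coefficient of $x^k$ and $\set n$ for $\{1,\dots,n\}$. Negative powers of
$w_i-w_j$ are expanded for $|w_1|\ll\dots\ll|w_n|$.

Put $\cS(u)\coloneqq(e^{u/2}-e^{-u/2})/u$ and
\[
a_i\coloneqq w_ie^{u_i\hbar/2},\qquad b_i\coloneqq w_ie^{-u_i\hbar/2},\qquad
\tilde\delta_i\coloneqq\sum_{k\ge1}(a_i^k-b_i^k)\partial_{p_k}
=\sum_{k\ge1}u_i\hbar\,\cS(u_i\hbar k)\,k\,w_i^k\partial_{p_k}.
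\]
For non-empty $I\subseteq\set n$ and for $i\ne j$ define
\begin{align}
\fW_I&\coloneqq\prod_{i\in I}\big(e^{\tilde\delta_i}-1\big)F\Big|_{p=0},\\
\fW^{\mathrm{corr}}_{\{i,j\}}&\coloneqq
\hbar^2u_iu_j\,\cS(u_i\hbar w_i\partial_{w_i})\,\cS(u_j\hbar w_j\partial_{w_j})
\frac{w_iw_j}{(w_i-w_j)^2}
=\log\frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(b_i-a_j)}.\label{eq:corr}
\end{align}
The last equality holds because $u_i\hbar\,\cS(u_i\hbar w_i\partial_{w_i})$
sends $h(w_i)$ to $\int_{b_i}^{a_i}h(w)\,dw/w$. By~\eqref{eq:Wn}, $\fW_I$ is a
linear combination of the functions $W_k$ with one such operator applied to
each argument. For $|I|\ge2$ let
\[
\wgt(I)\coloneqq\exp\big(\fW_I+\delta_{|I|,2}\,\fW^{\mathrm{corr}}_I\big)-1.
\]

A \emph{multigraph} on $\set n$ is a set of subsets $I\subseteq\set n$ with
$|I|\ge2$, called multiedges. Let $\Gamma_n$ be the set of connected
multigraphs. For a partition function $Z$ and for an arbitrary series $f(p)$ we
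set
\begin{align}
\Omega_n[Z]&\coloneqq\prod_{i=1}^n\frac{e^{\fW_{\{i\}}}}{u_i\hbar\,\cS(u_i\hbar)}
\sum_{G\in\Gamma_n}\prod_{I\in G}\wgt(I),\\
\Omega^\bullet_n[f]&\coloneqq w_1\cdots w_n\,
\det\Big(\frac1{a_i-b_j}\Big)_{i,j=1}^n\cdot f\big|_{p_k=\sum_{i=1}^n(a_i^k-b_i^k)}.
\end{align}
Recall the Cauchy determinant
\begin{equation}\label{eq:Cauchy}
\det\Big(\frac1{a_i-b_j}\Big)
=\frac{\prod_{i<j}(a_i-a_j)(b_j-b_i)}{\prod_{i,j}(a_i-b_j)}.
\end{equation}

\begin{lemma}\label{lem:graphs}
For every partition function $Z$ we have
\begin{equation}\label{eq:graphs}
\Omega_n^\bullet[Z]=\sum_{\pi}\prod_{B\in\pi}\Omega_{|B|}[Z](u_B,w_B),
\qquad\quad [u_1^0\cdots u_n^0]\,\Omega_n[Z]=\widehat W_n,
\end{equation}
where $\pi$ runs over the set partitions of $\set n$.
\end{lemma}

\begin{proof}
By Taylor's formula, the substitution for $p_k$ turns $F$ into
$\prod_ie^{\tilde\delta_i}F|_{p=0}=\sum_I\fW_I$. Also
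$w_i/(a_i-b_i)=1/(u_i\hbar\,\cS(u_i\hbar))$. So~\eqref{eq:corr}
and~\eqref{eq:Cauchy} give
\[
\Omega_n^\bullet[Z]=\prod_{i=1}^n\frac{e^{\fW_{\{i\}}}}{u_i\hbar\,\cS(u_i\hbar)}
\prod_{|I|\ge2}\big(1+\wgt(I)\big).
\]
Expanding the last product and sorting multigraphs by their connected
components proves the first identity.

For $n=1$ the second identity follows from $\fW_{\{1\}}=u_1\hbar W_1+O(u_1^2)$.
For $n\ge2$ note that
$\wgt(I)=\big(\widehat W_{|I|}(w_I)+O(u)\big)\prod_{i\in I}u_i\hbar$. A
multigraph therefore contributes only if no vertex lies in two multiedges, and
the only such connected multigraph is $\{\set n\}$.
\end{proof}

\section{Fully simple maps and topological recursion}\label{sec:maps}

\subsection{Geometric definition}
A \emph{map} is a closed oriented surface obtained from polygons by identifying
their sides in pairs. Let $n\ge1$ of the polygons be labelled and called
\emph{distinguished}. The map is \emph{fully simple} if every vertex carries at
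most one corner of a distinguished polygon.

Fix $q\ge2$. Give a map the weight $1/|\mathrm{Aut}|$ times a factor $t_k$ for
each non-distinguished $k$-gon, where $t_k=0$ for $k>q$. Let
$\FSMap_{g;\mu_1,\dots,\mu_n}\in\mathbb Q[[t_1,\dots,t_q]]$ be the total weight
of the connected fully simple maps of genus $g$ whose distinguished polygons
have $\mu_1,\dots,\mu_n$ sides. We denote by $W^\vee_{g,n}$ the $n$-point
functions of
\[
Z^\vee\coloneqq\exp\sum_{g\ge0,\,n\ge1}\frac{\hbar^{2g-2+n}}{n!}
\sum_{\mu_1,\dots,\mu_n\ge1}\FSMap_{g;\mu_1,\dots,\mu_n}\,p_{\mu_1}\cdots p_{\mu_n}.
\]

\subsection{Operator formula}
Let $[\,\cdot\,]_+$ remove the negative powers of $w$. Define
\begin{gather}
P(\xi)\coloneqq\xi-\sum_{k=1}^qt_k\xi^{k-1},\qquad
\nabla(w)\coloneqq\sum_{k\ge1}k\,w^{k-1}\partial_{p_k},\\
J(w)\coloneqq\frac1w+\hbar\sum_{k\ge1}\frac{p_k}{w^{k+1}}+\hbar\nabla(w),\qquad
\cL f\coloneqq[J(w)f]_+ .
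\end{gather}
The operator $\cL$ acts on power series in $w,p_1,p_2,\dots$. With the
convention $p_0\coloneqq\hbar^{-1}$,
\begin{equation}\label{eq:L}
\cL\big(w^af(p)\big)=\hbar\,w^a\nabla(w)f+\hbar\sum_{b+c=a-1}w^bp_c\,f .
\end{equation}

\begin{lemma}\label{lem:Tutte}
We have $P(\cL)Z^\vee=wZ^\vee$.
\end{lemma}

\begin{proof}
Instead of identifying two sides, join them by a ribbon, so that the vertices
of the map become boundary circles. Then delete the distinguished polygons.
What remains is a \emph{diagram}: an oriented surface made of polygons and
ribbons, in which every side of a polygon is glued to an end of a ribbon. The
other ends of ribbons are \emph{free}, and a ribbon may have two free ends. The
\emph{length} of a boundary circle is the number of free ends on it.

Full simplicity says that the boundary arc leaving a corner of a distinguished
polygon comes back to it without meeting another such corner. Equivalently,
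each deleted $m$-gon leaves one circle of length $m$, which visits the free
ends in the cyclic order of its sides. So fully simple maps correspond
bijectively to diagrams, the inverse being to glue a polygon to the free ends
of each circle of positive length.

Assign the weight $\hbar$ to a ribbon, $\hbar^{-1}$ to a free end, $t_k/\hbar$
to a $k$-gon, and $p_m$ to a circle of length $m\ge0$. By Euler's formula a
connected diagram gets the power $\hbar^{2g-2+n}$. Hence $Z^\vee$ counts, with
the factor $1/|\mathrm{Aut}|$, the diagrams in which every component has a free
end.

Let $Z_k$ count in the same way the diagrams that have an additional \emph{root
polygon} of weight~$1$, with $k$ sides glued to ribbons and one more side, the
\emph{root}, glued to nothing. The circle through the root gets the weight
$w^m$ in place of $p_m$, and its component need not have a free end. Then
$Z_0=Z^\vee$.

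A diagram counted by $Z_{k+1}$ arises in exactly one way from a diagram counted
by $Z_k$ with a chosen free end: divide the root into two sides and glue the
first of them to that end. One free end is lost, which gives a factor $\hbar$.
Let $a$ be the length of the root circle. If the chosen end lies on another
circle, of length $m$, the two circles merge, and $w^ap_m$ becomes $w^{a+m-1}$
in $m$ ways. If it lies on the root circle, this circle splits, and $w^a$
becomes $w^bp_c$, once for each pair with $b+c=a-1$. By~\eqref{eq:L} we get
$Z_{k+1}=\cL Z_k$, so $Z_k=\cL^kZ^\vee$.

Finally, in a diagram counted by $Z_1$, consider the ribbon attached to the
root polygon. If its other end is free, the two form a component of weight $w$.
Otherwise that end is glued to a $k$-gon. Delete the ribbon and the root
polygon, and make the freed side the new root; this removes a factor
$\hbar\cdot t_k/\hbar$. Thus $Z_1=wZ_0+\sum_kt_kZ_{k-1}$, which is the claim.
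\end{proof}

\subsection{Formulation of topological recursion}\label{sec:TR}
Let $w(z)$ be a polynomial with simple critical points $\rho$, and let $\sigma$
denote its deck transformation near $\rho$. Let $x(z)$ be a rational function
that is regular, with $dx\ne0$, at each $\rho$. The recursion
of~\cite{CEO06,EO07} starts from $\omega_{0,1}=x\,dw$ and
$\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$. For $2g-1+n>0$ it sets
\begin{multline}\label{eq:TR}
\omega_{g,n+1}(z_0,z_{\set n})=\sum_\rho\Res_{z=\rho}
\frac{\frac12\int_{\sigma(z)}^z\omega_{0,2}(z_0,\cdot)}{(x(z)-x(\sigma(z)))\,dw(z)}
\Big(\omega_{g-1,n+2}(z,\sigma(z),z_{\set n})\\
+\sum_{\substack{g_1+g_2=g,\ I_1\sqcup I_2=\set n\\ (g_i,I_i)\ne(0,\emptyset)}}
\omega_{g_1,|I_1|+1}(z,z_{I_1})\,\omega_{g_2,|I_2|+1}(\sigma(z),z_{I_2})\Big).
\end{multline}
Write $f_{g,n}\coloneqq\omega_{g,n}/\prod_idw(z_i)$. We use the following
standard properties, which hold for any such $x$ and
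$w$~\cite{EO07,BEO15,BS17}.
\begin{itemize}
\item \emph{(Symmetry and poles)} The $\omega_{g,n}$ are symmetric and
rational. For $2g-2+n>0$ their only poles on $(\mathbb CP^1)^n$ are on the
hyperplanes $z_i=\rho$.
\item \emph{(Loop equations)} For $g,n\ge0$ and $z_1,\dots,z_n$ away from the
critical points, the following two functions are holomorphic at $z=\rho$:
\begin{gather}
f_{g,n+1}(z,z_{\set n})+f_{g,n+1}(\sigma(z),z_{\set n}),\label{eq:lin}\\
f_{g-1,n+2}(z,\sigma(z),z_{\set n})
+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=\set n}}
f_{g_1,|I_1|+1}(z,z_{I_1})\,f_{g_2,|I_2|+1}(\sigma(z),z_{I_2}).\label{eq:quad}
\end{gather}
\end{itemize}

\subsection{Topological recursion for fully simple maps}
Let $x(z)\coloneqq\alpha+\gamma(z+1/z)$. Here $\alpha$ and $\gamma$ are the
functions of $t=(t_1,\dots,t_q)$, holomorphic near $t=0$, determined by
\[
[z^0]P(x(z))=0,\qquad[z^{-1}]P(x(z))=\gamma^{-1},\qquad\alpha(0)=0,\quad\gamma(0)=1.
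\]
Let $w(z)$ be the polynomial part of $P(x(z))$. Since $x(1/z)=x(z)$, we have
\begin{equation}\label{eq:curve}
P(x(z))=w(z)+w(1/z),\qquad w(z)=z/\gamma+O(z^2).
\end{equation}
For small $t$ the points $0,\pm1$ are not critical for $w$. So~\eqref{eq:TR}
applies whenever the critical points of $w$ are simple.

\begin{theorem}[{\cite[Theorem~3.4]{BDKS23}, \cite{BCG21}}]\label{th:TR}
There is a neighbourhood of $t=0$ in which all series
$\FSMap_{g;\mu_1,\dots,\mu_n}$ converge and the following holds. If $w(z)$ has
only simple critical points, then for all $g\ge0$ and $n\ge1$ the expansion of
$\omega_{g,n}$ at $z_i=0$ in the coordinates $w_i=w(z_i)$ is
\begin{equation}\label{eq:main}
\omega_{g,n}=W^\vee_{g,n}\prod_{i=1}^n\frac{dw_i}{w_i}
+\delta_{g,0}\delta_{n,1}\frac{dw_1}{w_1}
+\delta_{g,0}\delta_{n,2}\frac{dw_1dw_2}{(w_1-w_2)^2}.
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

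\begin{remark}
In~\cite{BDKS23} the $(0,1)$-differential is $y\,dw/w$ with $y=xw-1$. It
differs from $x\,dw$ by the $\sigma$-invariant form $dw/w$, which does not
affect the recursion, and~\eqref{eq:main} gives $W^\vee_{0,1}=y$. As
in~\cite{BDKS23}, the curve is defined for $t$ near $0$. The identity extends
to other values of $t$ by analytic continuation.
\end{remark}

\section{Duality}\label{sec:dual}

\subsection{Objects}
Let $\psi(y)\in R[[y,\hbar^2]]$ vanish at $y=0$, and put
$\psi_0\coloneqq\psi|_{\hbar=0}$. The operator $\cD_\psi$ acts on the Schur
functions, written in the power sums $p_k$, by
\[
\cD_\psi s_\lambda\coloneqq s_\lambda\prod_{(i,j)\in\lambda}e^{\psi(\hbar(j-i))}.
\]
Let $Z^\vee$ be any partition function with a genus expansion, and let
$Z\coloneqq\cD_\psi Z^\vee$. Up to constant factors, this includes the KP-type
pairs of~\cite[Section~4.1]{BDKS23} and the more general pairs
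of~\cite[Section~4.7]{BDKS23}. Objects built from $Z^\vee$ carry the mark
$\vee$, and the arguments of the $n$-point functions of $Z$ are called $X_i$.

For $m\ge0$ put
$\phi_m(y)\coloneqq\exp\sum_{i=1}^m\psi\big(y+\frac{2i-m-1}2\hbar\big)$ and
$\phi_{-m}\coloneqq1/\phi_m$. Summing a geometric progression of shifts gives
$\log\phi_m=m\frac{\cS(m\hbar\partial_y)}{\cS(\hbar\partial_y)}\psi$ for all
$m\in\mathbb Z$. Therefore
\begin{equation}\label{eq:Lr}
\partial_y^r\phi_m=e^{m\psi_0}L_r(m,\hbar,y),\qquad
L_r(v,\hbar,y)\coloneqq(\partial_y+v\psi_0')^r
\exp\Big(v\,\frac{\cS(v\hbar\partial_y)}{\cS(\hbar\partial_y)}\psi-v\psi_0\Big).
\end{equation}
Each $L_r$ is a series in $\hbar^2$ with coefficients polynomial in $v$.

\subsection{Duality formulation}
Write $y(w)\coloneqq W^\vee_{0,1}(w)$. We use two operators that take a series
$H(u,w)$ to a series in $X$:
\begin{equation}\label{eq:T}
T^\psi H\coloneqq\sum_{m\in\mathbb Z}\sum_{r\ge0}X^m\,(\partial_y^r\phi_m)(0)\,[u^rw^m]H,
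\qquad
UH\coloneqq T^\psi\Big(\frac{e^{u\,y(w)}H}{u\hbar\,\cS(u\hbar)}\Big).
\end{equation}
A subscript $i$ means that the variables are $u_i,w_i,X_i$. On $\Omega_n$ and
$\Omega_n^\bullet$ the sums over $r$ converge $\hbar$-adically, since $u_i$
enters there only through $u_i\hbar$. Note that $T^0$ takes the coefficient of
$u^0$ and renames $w$ to $X$.

\begin{theorem}[{\cite[Theorems~4.10 and~4.11]{BDKS23}}]\label{th:dual}
The partition function $Z$ has a genus expansion, and
\begin{equation}\label{eq:dual}
\widehat W_n(X_1,\dots,X_n)=U_1\cdots U_n\Big(
\prod_{i=1}^ne^{\fW^\vee_{\{i\}}-u_iy(w_i)}
\sum_{G\in\Gamma_n}\prod_{I\in G}\wgt^\vee(I)\Big).
\end{equation}
Relate $X$ and $w$ by $X=we^{-\psi_0(y(w))}$, and put
$Q\coloneqq d\log X/d\log w$. Let $H$ be a series in $\hbar$ whose coefficients
are polynomials in $u$ and Laurent series in $w$. If $u$ divides $H$, then
\begin{equation}\label{eq:Ured}
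UH=\sum_{j,r\ge0}(X\partial_X)^j\Big(\frac{[v^j]L_r(v,\hbar,y(w))}{Q}\,
[u^r]\frac{H}{u\hbar\,\cS(u\hbar)}\Big).
\end{equation}
The remaining case, needed only for $n=1$, is covered by
\begin{equation}\label{eq:Uone}
\hbar\,U\cS(u\hbar)=y(w)+\sum_{j\ge1}(X\partial_X)^{j-1}
\Big([v^j]L_0(v,\hbar,y(w))\,X\partial_Xy(w)\Big).
\end{equation}
These formulas make~\eqref{eq:dual} a finite expression in each order of
$\hbar$. They all remain true after the exchange of $(Z,X,\psi)$ and
$(Z^\vee,w,-\psi)$.
\end{theorem}

\begin{remark}
The factor attached to the vertex $i$ in~\eqref{eq:dual} is called the weight
of a one-vertex multiedge in~\cite{BDKS23}. For $(g,n)=(0,1)$ the theorem gives
$W_{0,1}(X)=W_{0,1}^\vee(w)$. Formulas for the primitives of the $W_{g,n}$ are
deduced from it in~\cite[Section~4.8]{BDKS23} by termwise integration, which we
do not repeat.
\end{remark}

\subsection{Duality proof}\label{sec:dualproof}

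\begin{lemma}\label{lem:key}
For every series $f(p)$ we have
$T_1^\psi\cdots T_n^\psi\,\Omega_n^\bullet[f]
=T_1^0\cdots T_n^0\,\Omega_n^\bullet[\cD_\psi f]$.
\end{lemma}

\begin{proof}
Define $\theta_k$ for $k\in\mathbb Z$ by $\theta_0=1$ and
$\theta_k/\theta_{k-1}=e^{\psi(\hbar k)}$. We have
$w_ia_i^kb_i^{-l-1}=w_i^{k-l}e^{u_i\hbar(k+l+1)/2}$, so Taylor's formula gives
\begin{equation}\label{eq:monomial}
T_i^\psi\big(w_i\,a_i^k\,b_i^{-l-1}\big)
=\phi_{k-l}\big(\tfrac{k+l+1}2\hbar\big)X_i^{k-l}
=\frac{\theta_k}{\theta_l}\,X_i^{k-l}\qquad(k,l\in\mathbb Z).
\end{equation}

Both sides of the lemma are linear in $f$ and preserve the degree, where
$\deg p_k=k$. We may therefore take $f=s_\lambda$, with $N$ rows, say. The
Jacobi--Trudi formula~\cite[Section~I.3]{Mac95} can be written with $N$ new
variables $b_{n+1},\dots,b_{n+N}$ as
\[
s_\lambda=\Big[\prod_{j=1}^Nb_{n+j}^{-(\lambda_j-j)-1}\Big]
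\prod_{j<j'}(b_{n+j'}-b_{n+j})\,\exp\sum_{j=1}^N\sum_{k\ge1}\frac{p_k}{k}\,b_{n+j}^{-k}.
\]
After the substitution for $p_k$, the exponential is the expansion of
$\prod_{i,j}(b_i-b_{n+j})/(a_i-b_{n+j})$ for large $b_{n+j}$. Multiplying
by~\eqref{eq:Cauchy}, we find
\[
\Omega_n^\bullet[s_\lambda]=\pm\,w_1\cdots w_n
\Big[\prod_{j=1}^Nb_{n+j}^{-(\lambda_j-j)-1}\Big]
\frac{\prod_{i<i'\le n}(a_i-a_{i'})\prod_{j<j'\le n+N}(b_{j'}-b_j)}
{\prod_{i\le n}\prod_{j\le n+N}(a_i-b_j)}.
\]
The fraction is the leading coefficient of a Cauchy determinant of size $n+N$
in which $N$ of the $a$'s are sent to infinity. Up to sign it equals
\[
\det\Big(\frac1{a_1-b_j},\ \dots,\ \frac1{a_n-b_j},\ 1,\ b_j,\ \dots,\ b_j^{N-1}
\Big)_{j=1}^{n+N}.
\]

Expand this determinant over permutations. A term containing $1/(a_i-b_i)$
depends on $u_i,w_i$ only through $w_i/(a_i-b_i)$. This function is odd in
$u_i$ and independent of $w_i$. Since $\phi_0=1$, it is annihilated by both
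$T_i^\psi$ and $T_i^0$.

In the other terms, each entry $1/(a_i-b_j)$ expands into monomials
$\pm a_i^kb_j^{-k-1}$, and the remaining entries are $b_j^{-k-1}$ with
$k=-1,\dots,-N$. So in every resulting monomial
$\prod_ia_i^{k_i}\prod_jb_j^{-l_j-1}$ the list $(l_1,\dots,l_{n+N})$ is a
permutation of $(k_1,\dots,k_n,-1,\dots,-N)$. We keep the monomials with
$l_{n+j}=\lambda_j-j$, and for each of them
\[
\prod_{i=1}^n\frac{\theta_{k_i}}{\theta_{l_i}}
=\prod_{j=1}^N\frac{\theta_{\lambda_j-j}}{\theta_{-j}}
=\prod_{(i,j)\in\lambda}e^{\psi(\hbar(j-i))}.
\]
By~\eqref{eq:monomial}, replacing $T^0$ by $T^\psi$ thus multiplies the result
by the eigenvalue of $\cD_\psi$ on $s_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dual}]
Apply Lemma~\ref{lem:key} to $f=Z^\vee$. The operators $T_i$ act on separate
variables, so the first identity in~\eqref{eq:graphs} and induction on $n$ give
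$T^\psi_1\cdots T^\psi_n\,\Omega_n[Z^\vee]=T_1^0\cdots T_n^0\,\Omega_n[Z]$. By
the second identity, the right-hand side is $\widehat W_n$. This
is~\eqref{eq:dual}.

Let $h(w)$ be a Laurent series and $r\ge0$. Taylor's formula and the invariance
of the residue under a change of variable give
\begin{gather*}
T^\psi\big(u^re^{uy(w)}h\big)=\sum_mX^m\,[w^m]\,(\partial_y^r\phi_m)(y(w))\,h,\\
[w^m]\,e^{m\psi_0(y(w))}h=\Res X^{-m}h\,\frac{dw}w=[X^m]\frac hQ .
\end{gather*}
Insert~\eqref{eq:Lr} and replace $m^j$ by $(X\partial_X)^j$. This
proves~\eqref{eq:Ured}. In the same way,
\[
\hbar\,U\cS(u\hbar)=T^\psi\big(e^{uy(w)}/u\big)
=\sum_mX^m\,[w^m]\int_0^{y(w)}\phi_m(y)\,dy.
\]
The operator $X\partial_X$ takes this series to
$T^\psi(e^{uy(w)}w\partial_wy)$. By the case $r=0$ above and $[v^0]L_0=1$, it
does the same to the right-hand side of~\eqref{eq:Uone}. Both sides
of~\eqref{eq:Uone} vanish at $X=0$, so they are equal.

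The series $\fW^\vee_{\{i\}}-u_iy(w_i)=O(\hbar^2)$ and
$\wgt^\vee(I)=O(\hbar^{2|I|-2})$ are even in $\hbar$, with coefficients
polynomial in the $u_i$. For $n\ge2$ the bracket in~\eqref{eq:dual} is
divisible by $u_1\cdots u_n$, and for $n=1$ it becomes so after subtracting
$\cS(u_1\hbar)$. Hence~\eqref{eq:Ured} and~\eqref{eq:Uone} apply and give
finite sums in each order of $\hbar$. A connected multigraph satisfies
$\sum_I(|I|-1)\ge n-1$, and each $U_i$ contributes $\hbar^{-1}$. So only the
powers $\hbar^{2g-2+n}$ with $g\ge0$ occur, and $Z$ has a genus expansion. We
may now apply what we have proved to $Z^\vee=\cD_{-\psi}Z$, which gives the
last assertion.
\end{proof}

\section{Proof of topological recursion for fully simple maps}\label{sec:proof}

We return to the setting of Theorem~\ref{th:TR}. Lowering $q$ if necessary, we
assume that $w(z)$ has degree $d\coloneqq q-1\ge1$. Until
Section~\ref{sec:unique} we also assume that $t$ is \emph{generic}: the
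critical points of $w$ are simple, and their critical values are distinct and
non-zero.

Let $z(w)$ be the inverse of $w(z)$ near $z=0$. By~\eqref{eq:curve}, $x-1/w$ is
regular at $z=0$. So there is a partition function
$\widetilde Z=e^{\widetilde F}$ whose $n$-point functions
satisfy~\eqref{eq:main} in place of the $W_{g,n}^\vee$. We have to show that
$\widetilde Z=Z^\vee$.

\subsection{Product over the sheets}
Let $\xi$ be a new variable. For a finite non-empty set $S$ of points of the
curve put
\begin{multline}\label{eq:K}
K(S)\coloneqq-\delta_{|S|,1}\,\xi+\sum_{g,n\ge0}\frac{\hbar^{2g-2+2|S|+n}}{n!}
\sum_{k_1,\dots,k_n\ge1}\frac{p_{k_1}\cdots p_{k_n}}{k_1\cdots k_n}\\
\times[w_1^{k_1-1}\cdots w_n^{k_n-1}]\,f_{g,|S|+n}\big(S,z(w_1),\dots,z(w_n)\big).
\end{multline}
Summing over the set partitions $\pi$ of $S$, define
\[
E(S)\coloneqq\sum_{\pi}\prod_{B\in\pi}K(B),\qquad E(\emptyset)\coloneqq1.
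\]
This is a polynomial in $\xi$, equal to $\prod_{z\in S}(x(z)-\xi)$ at
$\hbar=0$. All analytic statements about $K$ and $E$ refer to the coefficients
of monomials in $\hbar,p,\xi$. These are rational functions of the points of
$S$. They are regular if $S$ is \emph{admissible}, by which we mean that its
points are distinct, finite, non-zero, and not critical for $w$.

\begin{lemma}\label{lem:insert}
For admissible $S$ we have, as Laurent series in $w$,
\[
E\big(\{z(w)\}\cup S\big)\,\widetilde Z=(J(w)-\xi)\big(E(S)\,\widetilde Z\big).
\]
\end{lemma}

\begin{proof}
The operator $\nabla(w)$ replaces a factor $p_k/k$ by $w^{k-1}$, and so undoes
one Taylor expansion in~\eqref{eq:K}. By the symmetry of the $f_{g,n}$,
\[
K\big(\{z(w)\}\cup B\big)=\hbar\nabla(w)K(B)\qquad\text{for }\emptyset\ne B\subseteq S.
\]
For $B=\emptyset$ the same computation applies to $\widetilde F$, and the two
singular terms of~\eqref{eq:main} have to be added. As
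$[w_1^{k-1}](w-w_1)^{-2}=kw^{-k-1}$, we get
\[
K\big(\{z(w)\}\big)=-\xi+\frac1w+\hbar\sum_{k\ge1}\frac{p_k}{w^{k+1}}
+\hbar\nabla(w)\widetilde F=\widetilde Z^{-1}(J(w)-\xi)\widetilde Z.
\]
In a partition of $\{z(w)\}\cup S$, the point $z(w)$ either forms its own block
or joins a block of a partition of $S$. The lemma is therefore the Leibniz rule.
\end{proof}

\subsection{Loop equations}
Let $\Sigma_w$ be the set of the $d$ preimages of the value $w$ under $w(z)$.

\begin{lemma}\label{lem:fibre}
The coefficients of $E(\Sigma_w)$ are Laurent polynomials in $w$, and
$[E(\Sigma_w)]_+=C\,(P(\xi)-w)$ for a constant $C\ne0$.
\end{lemma}

\begin{proof}
The coefficients are symmetric rational functions of the preimages, so they are
rational in $w$. Their poles can only be at $0$, at $\infty$, and at the
critical values.

Near a critical value, $\Sigma_w$ consists of a pair $z,\sigma(z)$ close to
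$\rho$ and of a set $S'$ that stays admissible. Sort the partitions of
$\Sigma_w$ by the set $I\subseteq S'$ of points that share a block with $z$ or
$\sigma(z)$:
\[
E(\Sigma_w)=\sum_{I\subseteq S'}E(S'\setminus I)\Big(K\big(\{z,\sigma(z)\}\cup I\big)
+\sum_{I_1\sqcup I_2=I}K\big(\{z\}\cup I_1\big)K\big(\{\sigma(z)\}\cup I_2\big)\Big).
\]
The $\xi^0$-term of the bracket is obtained from~\eqref{eq:quad}, with the
further arguments $I,z(w_1),\dots,z(w_n)$, by taking Taylor coefficients and
summing as in~\eqref{eq:K} with the weights $\hbar^{2g+2|I|+n}/n!$. The
$\xi^1$-term is obtained likewise from~\eqref{eq:lin}, and the $\xi^2$-term is
constant. So there is no pole at a critical value.

Let $w\to\infty$ and put $r\coloneqq|w|^{1/d}$. The points of $\Sigma_w$ and
their differences are of order exactly $r$, and $w'(z)$ is of order exactly
$r^{d-1}$. Hence $f_{0,2}$ evaluated at two points of $\Sigma_w$ is
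$O(r^{-2d})$. Every other term of~\eqref{eq:K}, except $x(z)-\xi=O(r)$, is a
differential regular at infinity divided by $\prod dw$, and so is
$O(r^{-d-1})$. It follows that
\[
E(\Sigma_w)-\prod_{z\in\Sigma_w}(x(z)-\xi)=O(r^{d-1}\cdot r^{-d-1}),
\]
so this difference contains only negative powers of $w$.

It remains to compute the product. Write $\xi=x(\zeta)$, so that
$x(z)-\xi=\gamma(z-\zeta)(z-1/\zeta)/z$. If $\ell$ is the leading coefficient
of $w(z)$, then $\prod_{z\in\Sigma_w}(\eta-z)=(w(\eta)-w)/\ell$. We use this
for $\eta=\zeta,1/\zeta,0$ and put $C\coloneqq(-\gamma)^d/\ell$.
By~\eqref{eq:curve},
\[
\prod_{z\in\Sigma_w}(x(z)-\xi)=C\,\frac{(w(\zeta)-w)(w(1/\zeta)-w)}{-w}
=C\Big(P(\xi)-w-\frac{w(\zeta)\,w(1/\zeta)}{w}\Big).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:eq}
We have $P(\cL)\widetilde Z=w\widetilde Z$.
\end{corollary}

\begin{proof}
For $w$ near $0$ the set $S(w)\coloneqq\Sigma_w\setminus\{z(w)\}$ is admissible
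and depends holomorphically on $w$. Hence
$E(S(w))\widetilde Z=\sum_{k<d}\xi^k\Psi_k$, where the $\Psi_k$ are power
series in $w$. Since $J(w)$ does not differentiate in $w$, we may put $S=S(w)$
in Lemma~\ref{lem:insert}. Applying $[\,\cdot\,]_+$ and Lemma~\ref{lem:fibre},
we obtain
\[
\sum_k\big(\xi^k\cL\Psi_k-\xi^{k+1}\Psi_k\big)=C\,(P(\xi)-w)\widetilde Z.
\]
Now apply the linear map $\sum_k\xi^kh_k\mapsto\sum_k\cL^kh_k$. It sends the
left-hand side to zero and the right-hand side to
$C\,(P(\cL)\widetilde Z-w\widetilde Z)$.
\end{proof}

\subsection{Uniqueness}\label{sec:unique}
The equation $P(\cL)Z=wZ$ is solved order by order in $t$. To use this we must
expand $\widetilde Z$ at $t=0$, where the critical points go to infinity. We
keep them finite by a rescaling, which plays the role of the vertex weight
in~\cite{BCG21}.

\begin{proof}[Proof of Theorem~\ref{th:TR}]
Put $t_k=\epsilon^{\max(1,k-2)}\tau_k$, with $(\epsilon,\tau)$ in a small
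polydisc $\mathcal U$ centred at $\epsilon=0$, $\tau=(0,\dots,0,1)$. Let
$\hat x(\zeta)\coloneqq\epsilon\,x(\zeta/\epsilon)
=\gamma\zeta+\epsilon\alpha+\epsilon^2\gamma/\zeta$. Then
$\hat w(\zeta)\coloneqq\epsilon\,w(\zeta/\epsilon)$ is the polynomial part of
\[
\hat x-\epsilon^2\tau_1-\epsilon\tau_2\hat x-\sum_{k\ge3}\tau_k\hat x^{k-1}.
\]
Both functions depend holomorphically on $(\epsilon,\tau)\in\mathcal U$. At the
centre, $\hat x=\zeta$ and $\hat w=\zeta-\zeta^d$ (or $\hat w=\zeta$ if $d=1$).
There the critical points of $\hat w$ are simple and non-zero, the critical
values are distinct and non-zero, and $d\hat x\ne0$ at the critical points. We
choose $\mathcal U$ so that all this persists. In particular, $t$ is generic
for $\epsilon\ne0$.

The differentials $\hat\omega_{g,n}$ defined by~\eqref{eq:TR} for
$(\hat x,\hat w)$ then depend holomorphically on $(\epsilon,\tau)\in\mathcal U$.
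Since $x\,dw=\epsilon^{-2}\hat x\,d\hat w$, for $2g-2+n>0$ we have
$\omega_{g,n}=\epsilon^{2(2g-2+n)}\hat\omega_{g,n}$ under $\zeta_i=\epsilon z_i$.
The function $z(w)$ and the $(0,1)$ and $(0,2)$ terms of $\widetilde F$ are
holomorphic at $t=0$. So all coefficients of $\widetilde F$ are holomorphic on
$\mathcal U$, including at $\epsilon=0$.

Fix $\tau$ and regard $\Delta\coloneqq\widetilde Z-Z^\vee$ as a power series in
$\epsilon$. It is independent of $w$ and vanishes at $p=0$. By
Lemma~\ref{lem:Tutte} and Corollary~\ref{cor:eq},
\[
\hbar\nabla(w)\Delta-w\Delta=\sum_kt_k\,\cL^{k-1}\Delta .
\]
Suppose that $\Delta\ne0$, and let $\Delta_*$ be its lowest non-zero
coefficient in $\epsilon$. As $t_k=O(\epsilon)$, we get
$\hbar\nabla(w)\Delta_*=w\Delta_*$. So $\Delta_*$ is a multiple of
$e^{p_2/2\hbar}$ that vanishes at $p=0$, a contradiction. Hence
$\widetilde Z=Z^\vee$ as series in $\epsilon$.

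In particular, each $\FSMap_{g;\mu_1,\dots,\mu_n}$ converges on $\mathcal U$ as
a series in $\epsilon$. Take a point of $\mathcal U$ with positive coordinates.
The series have non-negative coefficients in $t$, so they all converge on a
common polydisc around $t=0$. Shrink it so that $\alpha,\gamma$ are holomorphic
and $0,\pm1$ are not critical for $w$. The points of this polydisc at which $w$
has degree $d$ and simple critical points form the complement of a proper
analytic subset, which is connected. The coefficients on both sides
of~\eqref{eq:main} are holomorphic there, and they agree on the non-empty open
subset of the points $t(\epsilon,\tau)$ with $\epsilon\ne0$. Therefore they
agree everywhere on it.
\end{proof}

\begin{thebibliography}{ABDKS23b}

\bibitem[ABDKS22]{ABDKS22}
A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin,
\emph{A universal formula for the $x-y$ swap in topological recursion},
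arXiv:2212.00320.

\bibitem[ABDKS23a]{ABDKS23a}
A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin,
\emph{Topological recursion, symplectic duality, and generalized fully simple
maps}, arXiv:2304.11687.

\bibitem[ABDKS23b]{ABDKS23b}
A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin,
\emph{KP integrability through the $x-y$ swap relation}, arXiv:2309.12176.

\bibitem[ABDKS24]{ABDKS24}
A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin,
\emph{Degenerate and irregular topological recursion}, arXiv:2408.02608.

\bibitem[BCEG21]{BCEG21}
R.~Belliard, S.~Charbonnier, B.~Eynard, E.~Garcia-Failde,
\emph{Topological recursion for generalised Kontsevich graphs and $r$-spin
intersection numbers}, arXiv:2105.08035.

\bibitem[BCDG19]{BCDG19}
G.~Borot, S.~Charbonnier, N.~Do, E.~Garcia-Failde,
\emph{Relating ordinary and fully simple maps via monotone Hurwitz numbers},
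arXiv:1904.02267.

\bibitem[BCG21]{BCG21}
G.~Borot, S.~Charbonnier, E.~Garcia-Failde,
\emph{Topological recursion for fully simple maps from ciliated maps},
arXiv:2106.09002.

\bibitem[BCGLS21]{BCGLS21}
G.~Borot, S.~Charbonnier, E.~Garcia-Failde, F.~Leid, S.~Shadrin,
\emph{Functional relations for higher-order free cumulants}, arXiv:2112.12184.

\bibitem[BEO15]{BEO15}
G.~Borot, B.~Eynard, N.~Orantin,
\emph{Abstract loop equations, topological recursion and new applications},
Commun. Number Theory Phys. \textbf{9} (2015), 51--187.

\bibitem[BG20]{BG20}
G.~Borot, E.~Garcia-Failde,
\emph{Simple maps, Hurwitz numbers, and topological recursion},
Comm. Math. Phys. \textbf{380} (2020), arXiv:1710.07851.

\bibitem[BS17]{BS17}
G.~Borot, S.~Shadrin,
\emph{Blobbed topological recursion: properties and applications},
Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017), 39--87.

\bibitem[BE17]{BE17}
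V.~Bouchard, B.~Eynard,
\emph{Reconstructing WKB from topological recursion},
J. \'Ec. polytech. Math. \textbf{4} (2017), 845--908.

\bibitem[BDKS22]{BDKS22}
B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin,
\emph{Explicit closed algebraic formulas for Orlov--Scherbin $n$-point
functions}, J. \'Ec. polytech. Math. \textbf{9} (2022).

\bibitem[BDKS23]{BDKS23}
B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin,
\emph{Generalised ordinary vs fully simple duality for $n$-point functions and
a proof of the Borot--Garcia-Failde conjecture},
Comm. Math. Phys. \textbf{402} (2023), arXiv:2106.08368.

\bibitem[BDKS24]{BDKS24}
B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin,
\emph{Topological recursion for Kadomtsev--Petviashvili tau functions of
hypergeometric type}, J. Lond. Math. Soc. \textbf{109} (2024).

\bibitem[CEO06]{CEO06}
L.~Chekhov, B.~Eynard, N.~Orantin,
\emph{Free energy topological expansion for the 2-matrix model},
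J. High Energy Phys. (2006), no.~12, 053.

\bibitem[CDO24]{CDO24}
N.~K.~Chidambaram, M.~Do{\l}\k{e}ga, K.~Osuga,
\emph{$b$-Hurwitz numbers from Whittaker vectors for $\mathcal W$-algebras},
arXiv:2401.12814.

\bibitem[EO07]{EO07}
B.~Eynard, N.~Orantin,
\emph{Invariants of algebraic curves and topological expansion},
Commun. Number Theory Phys. \textbf{1} (2007), 347--452.

\bibitem[Mac95]{Mac95}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[MMS96]{MMS96}
A.~Mironov, A.~Morozov, G.~W.~Semenoff,
\emph{Unitary matrix integrals in the framework of the generalized Kontsevich
model}, Internat. J. Modern Phys. A \textbf{11} (1996), arXiv:hep-th/9404005.

\bibitem[MV03]{MV03}
E.~M.~Moens, J.~Van der Jeugt,
\emph{A determinantal formula for supersymmetric Schur polynomials},
J. Algebraic Combin. \textbf{17} (2003), 283--307.

\bibitem[NS13]{NS13}
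M.~Nazarov, E.~Sklyanin,
\emph{Integrable hierarchy of the quantum Benjamin--Ono equation},
SIGMA \textbf{9} (2013), 078.

\end{thebibliography}
\end{document}
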